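\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{lem}[THM]{Lemma}
\newtheorem{REM}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}[1]{\textbf{(#1)}}

\title[Degenerate chains of stochastic heat equations]{Sharp Weak Regularization by Noise for Degenerate Chains of Stochastic Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a chain of $n$ linearly coupled reaction--diffusion equations. Only the first one is forced by noise, and all of them carry H\"older continuous reaction terms. We find the H\"older exponents above which the chain is well posed in law, and we give counterexamples below each of them. For two equations and space-time white noise the threshold is $1/5$, whereas it is $1/3$ for the corresponding finite dimensional system. Cooperative chains are path-by-path well posed in the same range.

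The proof freezes the drift along the noise-free flow in small space-time cylinders, and uses a H\"older seminorm on the transition operator which is local in space.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Statement of the problem}
Let $d\ge1$, $n\ge2$ and $T>0$. On $[0,T]\times\T^d$, with $\T^d=\R^d/\mathbb Z^d$, we study the system
\begin{equation}\label{SYST}
\begin{cases}
(\partial_t-\nu_1\Delta)u_1=F_1(t,x,u_1,\dots,u_n)+\dot W,\\
(\partial_t-\nu_i\Delta)u_i=A_iu_{i-1}+F_i(t,x,u_i,\dots,u_n),\qquad 2\le i\le n .
\end{cases}
\end{equation}
Here $\nu_i>0$, the unknown $u_i$ takes values in $\R^{k_i}$, and the $A_i$ are constant matrices. The Gaussian noise $\dot W$ is white in time. The $F_i$ are only H\"older continuous in the unknowns, so uniqueness can fail when $W=0$. We ask for which H\"older exponents the noise in the first equation restores uniqueness for the whole chain.

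The simplest case is, with space-time white noise on the circle,
\begin{equation}\label{MODEL}
\partial_tu=\partial_x^2u+f(u,v)+\dot W,\qquad \partial_tv=\partial_x^2v+u+g(v).
\end{equation}
We prove that \eqref{MODEL} is well posed in law if $f$ is bounded and measurable and $g$ is $\beta$-H\"older with $\beta>1/5$. We also prove that this statement is false for every $\beta<1/5$.

\subsection{Preliminaries}
Put $k=k_1+\dots+k_n$ and $E=C(\T^d,\R^k)$. Let $J:\R^{k_1}\to\R^k$ be the embedding in the first block. Define $(\cL z)_i=\nu_i\Delta z_i+A_iz_{i-1}$, with no second term for $i=1$, and set
\[
S(t)=e^{t\cL},\qquad Z_{s,t}=\int_s^tS(t-\tau)J\,dW_\tau .
\]
For $z\in E$, we write $F(t,z)$ for the function $x\mapsto F(t,x,z(x))$. A \emph{weak solution} of \eqref{SYST} from $y\in E$ consists of a filtered probability space, a Wiener process $W$ for that filtration, and a continuous adapted $E$-valued process $X$ such that
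\begin{equation}\label{MILD}
X_t=S(t)y+\int_0^tS(t-\tau)F(\tau,X_\tau)\,d\tau+Z_{0,t},\qquad t\in[0,T].
\end{equation}
The drift integral is defined pointwise in $x$ through the kernel of $S$.

\medskip
\textbf{Mathematical background.}
For a single heat equation with white noise, regularization by noise goes back to Gy\"ongy and Pardoux \cite{GP}. The drift can even be a distribution: see Athreya, Butkovsky, L\^e and Mytnik \cite{ABLM} for strong uniqueness, and Butkovsky and Mytnik \cite{BM} for weak uniqueness. Han \cite{Han} recently treated non-degenerate H\"older diffusion coefficients. For evolution equations in Hilbert spaces we refer to Da Prato and Flandoli \cite{DPF} and to the recent works \cite{ABGS,BOS,LYL}. In all these papers the noise acts on every component of the unknown.

Infinite dimensional systems with an unforced component were studied by Wang and Zhang \cite{WZ} and, for wave equations, by Masiero and Priola \cite{MP}. They prove pathwise uniqueness for H\"older exponents above $2/3$. In these works the rough drift appears only in the forced equation, and the other equation is linear. To our knowledge, the threshold for a rough reaction term in an unforced equation was not known, even for \eqref{MODEL}. Such a term does not lie in the range of the noise, so the usual Girsanov transform does not remove it.

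The closest results concern chains of ordinary differential equations whose first component is forced by a Brownian motion. For $n=2$, Chaudru de Raynal \cite{C} showed that the threshold for weak uniqueness is $1/3$. For general $n$, Chaudru de Raynal and Menozzi \cite{CM} obtained the thresholds $(2i-3)/(2j-1)$ for the dependence of $F_i$ on the $j$th variable. The associated Schauder estimates are due to Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM}. These proofs rely on finite dimensional Gaussian densities.

\medskip
\textbf{Mathematical outline.}
The thresholds for \eqref{SYST} are strictly smaller than the finite dimensional ones. The gain comes from the pointwise nature of $F$. It cannot be obtained by treating $F$ as an arbitrary H\"older map on a function space, see Remark \ref{REM_NONLOCAL}. We therefore measure how the transition operator responds to perturbations supported in small balls.

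As in \cite{CHM}, we freeze the drift along the forward noise-free flow, and we close an a priori estimate by absorbing the unknown norm. The new difficulty is the lack of spatial localization. A local perturbation immediately develops tails, and a non-Lipschitz drift can amplify these tails on the whole torus. To deal with this, we estimate the cost of a local freezing simultaneously for all drifts in a class which is stable under freezing. Cutting off the tails then amounts to a further freezing at a smaller scale.

\subsection{Intrinsic scales of the chain}
Fix $\alpha\in(0,1)$. Throughout,
\[
W=(1-\Delta)^{-\sigma/2}\widetilde W,\qquad \sigma=\alpha-1+\tfrac d2,
\]
where $\widetilde W$ is a cylindrical Wiener process on $L^2(\T^d,\R^{k_1})$. Equivalently, $W$ is cylindrical on the Sobolev space $H^\sigma$. Space-time white noise is the case $d=1$, $\alpha=1/2$.

Over a time $R^2$, the $i$th component of $Z$ has fluctuations of order $R^{\alpha_i}$, where
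\[
\alpha_i=\alpha+2(i-1),\qquad 1\le i\le n .
\]
We also set $\alpha_0=0$. For a bounded function $z:\T^d\to\R^k$, or a vector $z\in\R^k$, and for $R\in(0,1]$, we put
\[
|z|_R=\max_i R^{-\alpha_i}\|z_i\|_\infty .
\]

\subsection{Assumptions and main results}
We assume the following.
\begin{itemize}
\item[\A{H}] \textbf{Transmission of the noise.} Each $A_i:\R^{k_{i-1}}\to\R^{k_i}$ is onto.
\item[\A{S}] \textbf{Regularity of the drift.} The map $F$ is Borel and $F(\cdot,\cdot,0)$ is bounded. There is $K_0$ such that, for all $i,t,x,z,z'$,
\[
|F_i(t,x,z)-F_i(t,x,z')|\le K_0\sum_{j=i}^n\big(|z_j-z_j'|^{\beta_{ij}}+|z_j-z_j'|\big),
\]
where
\begin{equation}\label{THRESH}
\frac{\alpha_{i-1}}{\alpha_j}<\beta_{ij}\le1,\qquad 1\le i\le j\le n .
\end{equation}
\end{itemize}
We write \A{A} for \A{H} and \A{S} together. No continuity in $(t,x)$ is required. For $i=1$, condition \eqref{THRESH} only asks that $\beta_{1j}>0$. For white noise and $i\ge2$ it reads $\beta_{ij}>(4i-7)/(4j-3)$.

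\begin{THM}[Weak well-posedness]\label{MAIN}
Assume \A{A}. For every $y\in E$, system \eqref{SYST} has a weak solution from $y$. Its law on $C([0,T],E)$ is unique, and it is a Markov process.

If $d=1$ and $\alpha\le1/2$, weak existence and uniqueness in law still hold when an arbitrary bounded Borel function of $(t,x,z)$ is added to $F_1$.
\end{THM}

\begin{THM}[Sharpness]\label{SHARP}
Let $2\le i\le j\le n$ and $0<\beta<\alpha_{i-1}/\alpha_j$. Take all $k_l=1$, all $A_l=1$, and
\[
F_i(z)=\operatorname{sgn}(z_j)(|z_j|\wedge1)^\beta,\qquad F_l=0\quad\text{for }l\ne i .
\]
Then \eqref{SYST} has two weak solutions from $0$ with mutually singular laws.
\end{THM}

We call the chain \emph{cooperative} if all $k_i=1$, all $A_i>0$, and $F_i$ is nondecreasing in $z_j$ for $j\ne i$. Nothing more is asked of the dependence of $F_i$ on $z_i$. For instance, \eqref{MODEL} with $f=0$ is cooperative for every $g$.

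\begin{THM}[Path-by-path uniqueness]\label{PATH}
Assume \A{A}, let the chain be cooperative, and fix $y\in E$. For almost every realization of $W$, equation \eqref{MILD} has exactly one solution in $C([0,T],E)$. This solution is adapted to the filtration of $W$.
\end{THM}

\begin{REM}[Role of locality]\label{REM_NONLOCAL}
Formally, $\alpha=1$ in \eqref{THRESH} gives the thresholds of \cite{CM}. Now take $f=0$ in \eqref{MODEL} and replace $g(v(t,x))$ by $g(\int v(t,x)\,dx)$. The spatial means of $u$ and $v$ then solve the finite dimensional chain, for which uniqueness in law can fail whenever $\beta<1/3$, by \cite{C}. This nonlocal drift is $\beta$-H\"older on $L^2$ and on $E$, like the pointwise one. So for $1/5<\beta<1/3$, Theorem \ref{MAIN} does not extend to H\"older maps on these spaces.
\end{REM}

\begin{REM}
We do not decide the case of equality in the thresholds. Nonlinear links between consecutive equations and multiplicative noise are not treated either.
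\end{REM}

From now on, $C$ and $c$ denote positive constants which depend only on $T$ and on the data in \A{A}, and which may change from line to line. Any further dependence is shown by a subscript.

\section{Guide to the Proof}\label{GUIDE}

\subsection{A class of Lipschitz drifts}
By \eqref{THRESH} we can fix $\gamma>0$ with $\beta_{ij}\alpha_j\ge\alpha_{i-1}+2\gamma$ for all $i\le j$. Errors will be measured in the norm
\[
[z]_R=\max_iR^{-e_i}\|z_i\|_\infty,\qquad e_i=\alpha_{i-1}+2+\gamma .
\]
Thus $e_1=2+\gamma$ and $e_i=\alpha_i+\gamma$ for $i\ge2$. In particular $|z|_R\le R^\gamma[z]_R$.

Both $|z_j|^{\beta_{ij}}$ and $|z_j|$ are at most $R^{\beta_{ij}\alpha_j}(1+|z|_R)$. Hence there is a constant $K$ such that $G=F$ satisfies
\begin{equation}\label{SCALE}
R^2\,[G(t,x,z)-G(t,x,z')]_R\le KR^\gamma\big(1+|z-z'|_R\big),\qquad R\in(0,1].
\end{equation}
For $M>0$, let $\cG_M$ be the set of Borel drifts $G$ which satisfy \eqref{SCALE} with this $K$, are $M$-Lipschitz in $z$, and have $G(\cdot,\cdot,0)$ bounded. No common bound on $G(\cdot,\cdot,0)$ is imposed.

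For $G\in\cG_M$, the equation with drift $G$ started from $y$ at time $s$ is solved pathwise by Picard iteration. Its solution $X^{G,s,y}$ is a Markov process and a continuous function of the path $Z_{s,\cdot}$. The solution obtained by replacing $Z$ with $0$ is called the \emph{flow} of $G$ from $(s,y)$.

Fix $\Phi:E\to[-1,1]$ with $|\Phi(y)-\Phi(y')|\le\|y-y'\|_{L^1}$, and define
\[
U^G(s,y)=\E\,\Phi\big(X_T^{G,s,y}\big).
\]
We want a H\"older estimate on $U^G$ which does not depend on $M$.

\subsection{The locally frozen proxy}
We write $B_\ell$ for a closed ball of radius $\ell$ in $\T^d$. It may be the whole torus. Balls occurring in the same argument have the same centre. We also write
\[
s_R=(s+R^2)\wedge T,\qquad I(s,R)=[s,s_R].
\]
Let $\theta$ be the flow of $G\in\cG_M$ from $(s,y)$. A \emph{freezing} of $G$ from $(s,y)$, at scale $R$ and on $B_\ell$, is a Borel function $g:I(s,R)\times B_\ell\to\R^k$ such that
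\begin{equation}\label{FREEZE}
R^2\big[\one_{B_\ell}\big(g_t-G(t,\theta_t)\big)\big]_R\le1,\qquad t\in I(s,R).
\end{equation}
The frozen drift $G^g(t,x,z)$ is $g(t,x)$ on $I(s,R)\times B_\ell$, and $G(t,x,z)$ elsewhere. Note that $G^g\in\cG_M$.

\subsection{The two quantities to be estimated}
Set
\[
a=2+\tfrac13(\alpha\wedge\gamma),\qquad p_1=\frac{2a-2}{2+\gamma},\qquad p_j=\frac a{\alpha_j}\quad(j\ge2),
\]
and let $a_j=p_j\alpha_j$ and $b=\min_ip_ie_i$. All the $p_j$ lie in $(0,1)$, and
\begin{equation}\label{EXPO}
2<a<b<2+\gamma,\qquad a_1<a_2=\dots=a_n=a,\qquad a_j<\alpha_j .
\end{equation}

The first quantity is a local H\"older seminorm:
\[
\cH=\sup\frac{|U^G(s,y+h)-U^G(s,y)|}{r^{d+a_j}} .
\]
The supremum runs over $G\in\cG_M$, $(s,y)\in[0,T]\times E$, $r\in(0,1]$, $1\le j\le n$, and all $h\in E$ supported in a ball of radius $r$, with $\|h_j\|_\infty\le r^{\alpha_j}$ and $h_i=0$ for $i\ne j$.

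The second quantity is the cost of a freezing:
\[
\cK=\sup\frac{|U^{G^g}(s,y)-U^G(s,y)|}{\ell^dR^b} .
\]
The supremum runs over $G\in\cG_M$, $(s,y)\in[0,T]\times E$, $R\le R_0$, all balls $B_\ell$ with $\ell\ge DR$, and all corresponding freezings $g$. The small constant $R_0$ is fixed in Section \ref{PROXY}, whose results hold for any $D\ge1$. The constant $D$ is fixed in Section \ref{SEC_K}. Neither depends on $M$.

Both quantities are finite, by Lemma \ref{FINITE}. We will prove that, for every $\delta>0$,
\[
\cK\le C(\cH+1),\qquad \cH\le\delta(\cH+\cK)+C_\delta .
\]
These two inequalities bound $\cH$ uniformly in $M$. We then compare an arbitrary weak solution with the mollified dynamics on time steps of length $R^2$. Each step costs $O(R^b)$, and $b>2$.

\subsection{Organization of the paper}
Section \ref{PROXY} collects the estimates on the linear system and on the proxy. The two inequalities above are proved in Sections \ref{SEC_K} and \ref{SEC_H}. The theorems are proved in Section \ref{FINAL}. Appendix \ref{APP} contains the proofs of three lemmas on the linear system.

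\section{The Proxy and Associated Controls}\label{PROXY}

\subsection{Controls for the linear system}
The following three lemmas are proved in Appendix \ref{APP}. For $x\in\T^d$, $|x|$ denotes the distance to $0$.

\begin{lem}[Kernel bounds]\label{KERNEL}
The blocks $S_{ij}$ of the kernel of $S$ vanish for $i<j$. For $i\ge j$, $t\in(0,1]$ and every multi-index $\vartheta$,
\begin{equation}\label{KER}
|\partial_x^\vartheta S_{ij}(t,x)|\le C_\vartheta\,t^{\,i-j-(d+|\vartheta|)/2}e^{-c|x|^2/t}.
\end{equation}
For $t\le R^2\le1$ we have $|S(t)z|_R\le C|z|_R$ and $[S(t)z]_R\le C[z]_R$. If moreover $z$ is supported in $B_\ell$ and $L\ge1$, then
\begin{equation}\label{TAIL}
\big[\one_{B_{\ell+LR}^c}S(t)z\big]_R+R\big[\one_{B_{\ell+LR}^c}\nabla S(t)z\big]_R\le Ce^{-cL^2}[z]_R .
\end{equation}
\end{lem}

\begin{lem}[Size of the noise]\label{NOISE}
Let $N_{s,R}=\sup_{t\in I(s,R)}|Z_{s,t}|_R$. For every $\varepsilon>0$, all moments of $\sup_{R\le1}R^\varepsilon N_{s,R}$ are finite, uniformly in $s$.
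\end{lem}

\begin{lem}[Local steering]\label{STEER}
Let $R\le\ell\wedge1$. Let $\psi$ be smooth and supported in $B_\ell$, with $\|\partial^\vartheta\psi_i\|_\infty\le C_\vartheta R^{\alpha_i-|\vartheta|}$ for all $i$ and $\vartheta$. Then there are smooth $v,\varphi$ on $[0,R^2]\times\T^d$, supported in $[0,R^2]\times B_\ell$, such that
\[
(\partial_t-\cL)v=J\varphi,\qquad v_0=0,\qquad v_{R^2}=\psi,\qquad \|\varphi\|_{L^2([0,R^2],H^\sigma)}\le C(\ell/R)^d .
\]
The last constant depends on finitely many of the $C_\vartheta$.
\end{lem}

Assumption \A{H} is used only through Lemma \ref{STEER}.

\subsection{First consequences of the scaling}

\begin{lem}[Comparison of two trajectories]\label{COMPARE}
If $R_0$ is small enough, the following holds for $R\le R_0$. Let $G$ satisfy \eqref{SCALE}. Let $X,X',\zeta$ be continuous $E$-valued paths on an interval $[s,s']$ of length at most $R^2$, with
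\[
X_t-X'_t=\zeta_t+\int_s^tS(t-\tau)\big(G(\tau,X_\tau)-G(\tau,X'_\tau)\big)d\tau .
\]
Then, with suprema over $[s,s']$,
\[
\sup|X-X'|_R\le1+2\sup|\zeta|_R,\qquad \sup[X-X'-\zeta]_R\le CR^\gamma(1+\sup|\zeta|_R).
\]
\end{lem}

\begin{proof}
Let $m=\sup|X-X'|_R$. Lemma \ref{KERNEL} and \eqref{SCALE} give $\sup[X-X'-\zeta]_R\le CR^\gamma(1+m)$. Hence $m\le\sup|\zeta|_R+CR^{2\gamma}(1+m)$. It suffices to take $CR_0^{2\gamma}\le1/2$.
\end{proof}

\begin{lem}\label{FINITE}
For each $M$, the quantities $\cH$ and $\cK$ are finite.
\end{lem}

\begin{proof}
Let $G,G'\in\cG_M$ and $X=X^{G,s,y}$. Gr\"onwall's lemma in $L^1(\T^d)$ gives
\[
|U^{G'}(s,y+h)-U^G(s,y)|\le C_M\Big(\|h\|_{L^1}+\E\int_s^T\|(G'-G)(t,X_t)\|_{L^1}dt\Big).
\]
Taking $G'=G$ shows that $\cH<\infty$, since $a_j<\alpha_j$.

Now take $h=0$ and $G'=G^g$. Lemma \ref{COMPARE} gives $|X-\theta|_R\le1+2N_{s,R}$ on $I(s,R)$. By \eqref{SCALE} and \eqref{FREEZE},
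\[
R^2\big[\one_{B_\ell}(g_t-G(t,X_t))\big]_R\le C(1+R^\gamma N_{s,R}).
\]
By Lemma \ref{NOISE}, the expectation above is at most $C\ell^dR^{2+\gamma}\le C\ell^dR^b$.
\end{proof}

\begin{lem}[Summation over small balls]\label{SUM}
Let $G\in\cG_M$, let $h\in E$ be supported in $B_\ell$, and let $R\le\ell\wedge1$. Then
\begin{equation}\label{SUM1}
|U^G(s,y+h)-U^G(s,y)|\le C\cH\,\ell^dR^b\,(1+[h]_R).
\end{equation}
If $h_i=0$ for $i<j$, then also
\begin{equation}\label{SUM2}
|U^G(s,y+h)-U^G(s,y)|\le C\cH\,\ell^dR^{a_j}(1+|h|_R).
\end{equation}
\end{lem}

\begin{proof}
The bound defining $\cH$ is uniform in $y$, so we may split $h$ into pieces and add the pieces one at a time.

Suppose first that only $h_i$ is nonzero and that $\|h_i\|_\infty\le\varepsilon\le R^{\alpha_i}$. Put $r=\varepsilon^{1/\alpha_i}\le R$. A continuous partition of unity splits $h$ into at most $C(\ell/r)^d$ pieces, each supported in a ball of radius $r$ and bounded by $r^{\alpha_i}$. So the increment of $U^G$ is at most
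\[
C(\ell/r)^d\,\cH\,r^{d+a_i}=C\cH\,\ell^d\varepsilon^{p_i}.
\]
For \eqref{SUM1}, split $h$ into $\lceil[h]_R\rceil$ equal parts and then into components, and take $\varepsilon=R^{e_i}$. For \eqref{SUM2}, use $\lceil|h|_R\rceil$ parts and $\varepsilon=R^{\alpha_i}$, and recall that $a_i\ge a_j$ for $i\ge j$.
\end{proof}

\subsection{A localized coupling over one time step}
The next lemma replaces the difference of two solutions by a deterministic function with controlled support. The price is two freezings.

\begin{lem}[One step]\label{STEP}
If $R_0$ is small enough, there are constants $C_1,c_1>0$ with the following property. Let $\rho\le R_0$, $I=I(s,\rho)$, $L\ge1$, $\ell>0$ and $\ell'=\ell+(L+1)\rho$, with $\ell'\ge D\rho$. Let $G,G'\in\cG_M$ coincide for $t\in I$ and $x\notin B_\ell$. Let $y,h\in E$, with $h$ supported in $B_\ell$. Denote by $\theta$ the flow of $G$ from $(s,y)$, and set for $t\in I$
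\[
f_t=(G'-G)(t,\theta_t),\qquad w_t=S(t-s)h+\int_s^tS(t-\tau)f_\tau\,d\tau .
\]
Assume that
\begin{equation}\label{STEP_HYP}
|h|_\rho+\rho^2\sup_I|f|_\rho\le1,\qquad C_1e^{-c_1L^2}\big([h]_\rho+\rho^2\sup_I[f]_\rho\big)\le1 .
\end{equation}
Let $\chi:\T^d\to[0,1]$ be smooth, equal to $1$ on $B_{\ell+L\rho}$ and supported in $B_{\ell'}$, with $|\partial^\vartheta\chi|\le C_\vartheta\rho^{-|\vartheta|}$. Let $g_t=G(t,\theta_t)$ on $I\times B_{\ell'}$ and $Y=X^{G^g,s,y}$. Then
\begin{multline}\label{STEP_CL}
\Big|U^{G'}(s,y+h)-U^G(s,y)\\
-\E\big[U^{G'}(s_\rho,Y_{s_\rho}+\chi w_{s_\rho})-U^G(s_\rho,Y_{s_\rho})\big]\Big|\le2\cK\,(\ell')^d\rho^b .
\end{multline}
Moreover, $\sup_I|Y-\theta|_R\le1+2N_{s,R}$ for every $R\in[\rho,R_0]$.
\end{lem}

We always take for $\chi$ the convolution of the indicator of $B_{\ell+(L+1/2)\rho}$ with a fixed mollifier rescaled to radius $\rho/2$.

\begin{proof}
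Since $\chi=1$ on $B_\ell$, the function $\chi w$ starts from $h$ and solves
\[
(\partial_t-\cL)(\chi w)=f+\Gamma,\qquad \Gamma_i=-\nu_i(2\nabla\chi\cdot\nabla w_i+w_i\Delta\chi).
\]
The term $\Gamma$ vanishes outside $B_{\ell'}\setminus B_{\ell+L\rho}$. By \eqref{TAIL} and \eqref{STEP_HYP}, a suitable choice of $C_1,c_1$ gives $\rho^2[\Gamma_t]_\rho\le1/2$ on $I$.

We claim that $g'_t=G'(t,\theta_t)+\Gamma_t$ is a freezing of $G'$ from $(s,y+h)$, at scale $\rho$ and on $B_{\ell'}$. Let $\theta'$ be the flow of $G'$ from $(s,y+h)$. Then
\[
\theta'_t-\theta_t=w_t+\int_s^tS(t-\tau)\big(G'(\tau,\theta'_\tau)-G'(\tau,\theta_\tau)\big)d\tau .
\]
By \eqref{STEP_HYP} we have $|w|_\rho\le C$, so Lemma \ref{COMPARE} gives $|\theta'-\theta|_\rho\le C$. By \eqref{SCALE},
\[
\rho^2[G'(t,\theta_t)-G'(t,\theta'_t)]_\rho\le C\rho^\gamma\le\tfrac12
\]
if $R_0$ is small. This proves the claim. Clearly $g$ is a freezing of $G$ from $(s,y)$.

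On $B_{\ell'}$, the two frozen drifts do not depend on the unknown, and their difference is $g'-g=f+\Gamma$. Outside $B_{\ell'}$ we have $G'=G$ and $\chi w=0$. Hence, on $I$, the process $Y+\chi w$ is the solution with drift $(G')^{g'}$ started from $y+h$. By the Markov property at time $s_\rho$,
\[
U^{G^g}(s,y)=\E\,U^G(s_\rho,Y_{s_\rho}),\qquad U^{(G')^{g'}}(s,y+h)=\E\,U^{G'}(s_\rho,Y_{s_\rho}+\chi w_{s_\rho}).
\]
Applying the definition of $\cK$ to each of the two freezings gives \eqref{STEP_CL}.

Finally, $\theta$ is also the flow of $G^g$. So the last assertion is Lemma \ref{COMPARE} with $\zeta=Z_{s,\cdot}$.
\end{proof}

\section{Control of the Freezing Error}\label{SEC_K}

\begin{PROP}\label{PROP_K}
There is a choice of $D$, independent of $M$, for which $\cK\le C(\cH+1)$.
\end{PROP}

\begin{proof}
Let $g$ be a freezing of $G$ from $(s,y)$ at scale $R$ on $B_\ell$, with $\ell\ge DR$. Let $\theta$ be the flow of $G$ from $(s,y)$ and let $G'=G^g$. We compare $G'$ and $G$ through finitely many steps at a smaller scale.

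\smallskip
\emph{Choice of the constants.} Since $b>2$, we can fix an integer $\Lambda\ge2$ with
\begin{equation}\label{LAMBDA}
2^{d+1}\Lambda^{2-b}\le\tfrac12 .
\end{equation}
Let $C_2\ge1$ be a large constant, specified below, which depends only on the data. Put $Q=2\Lambda^{e_n}C_2^{\Lambda^2}$. Choose $L\ge1$ with $C_1e^{-c_1L^2}Q\le1$, and set $D=\Lambda(L+1)$.

Since $|\Phi|\le1$ and $\ell\ge R$, the quotient defining $\cK$ is at most $2R^{-d-b}$. We may therefore assume that $R$ is so small that
\begin{equation}\label{RSMALL}
C_2^{\Lambda^2}R^{\gamma/2}\le1,\qquad QR^\gamma\le1 .
\end{equation}
Let $\rho=R/\Lambda$. For $0\le m\le\Lambda^2$ put
\[
t_m=(s+m\rho^2)\wedge T,\qquad \ell_m=\ell+m(L+1)\rho .
\]
Our choice of $D$ ensures that $D\rho\le\ell_m\le2\ell$. Let $\mathcal S_m$ be the set of pairs $(z,h)\in E^2$ such that
\[
|z-\theta_{t_m}|_R\le C_2^mR^{-\gamma/2},\qquad \operatorname{supp}h\subset B_{\ell_m},\qquad [h]_R\le C_2^m,
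\]
and let
\[
\omega_m=\sup_{(z,h)\in\mathcal S_m}|U^{G'}(t_m,z+h)-U^G(t_m,z)| .
\]
As $(y,0)\in\mathcal S_0$, we have to estimate $\omega_0$.

\smallskip
\emph{One step.} Let $m<\Lambda^2$ and $(z,h)\in\mathcal S_m$. Let $\tilde\theta$ be the flow of $G$ from $(t_m,z)$. On $[t_m,t_{m+1}]$, Lemma \ref{COMPARE} and \eqref{RSMALL} give
\begin{equation}\label{FLOWS}
|\tilde\theta-\theta|_R\le1+CC_2^mR^{-\gamma/2}\le CR^{-\gamma}.
\end{equation}
Set $f_t=(G'-G)(t,\tilde\theta_t)=\one_{B_\ell}(g_t-G(t,\tilde\theta_t))$. By \eqref{FREEZE}, \eqref{SCALE} and \eqref{FLOWS},
\[
R^2[f_t]_R\le1+KR^\gamma(1+CR^{-\gamma})\le C,
\]
and this constant does not depend on $C_2$ or $\Lambda$. Take $C_2$ larger than it. Since $[\cdot]_\rho\le\Lambda^{e_n}[\cdot]_R$, we obtain
\[
[h]_\rho+\rho^2\sup[f]_\rho\le Q .
\]
Together with $|\cdot|_\rho\le\rho^\gamma[\cdot]_\rho$, \eqref{RSMALL} and the choice of $L$, this gives \eqref{STEP_HYP}. So Lemma \ref{STEP} applies from $(t_m,z)$, with radii $\ell_m$ and $\ell_{m+1}$.

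Let $Y,w,\chi$ be as in that lemma. The function $\chi w_{t_{m+1}}$ is supported in $B_{\ell_{m+1}}$, and Lemma \ref{KERNEL} gives
\[
[\chi w_{t_{m+1}}]_R\le C(C_2^m+1).
\]
On the event $\{N_{t_m,R}\le R^{-\gamma/2}\}$, the last assertion of Lemma \ref{STEP} and \eqref{FLOWS} give
\[
|Y_{t_{m+1}}-\theta_{t_{m+1}}|_R\le(4+CC_2^m)R^{-\gamma/2}.
\]
We now fix $C_2$ so large that, by these two bounds, $(Y_{t_{m+1}},\chi w_{t_{m+1}})\in\mathcal S_{m+1}$ on that event. By Lemma \ref{NOISE}, its complement has probability at most $CR^{d+b}$. Therefore \eqref{STEP_CL} yields
\[
\omega_m\le\omega_{m+1}+2\cK(2\ell)^d\rho^b+CR^{d+b}.
\]

\smallskip
\emph{Summation.} After time $t_{\Lambda^2}=s_R$ the drifts $G$ and $G'$ coincide. So \eqref{SUM1} gives $\omega_{\Lambda^2}\le C\cH\ell^dR^b$. Summing over $m$ and using \eqref{LAMBDA}, we get
\[
\omega_0\le\big(\tfrac12\cK+C\cH+C\big)\ell^dR^b .
\]
Hence $\cK\le\frac12\cK+C\cH+C$. We conclude because $\cK$ is finite.
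\end{proof}

\section{H\"older Controls}\label{SEC_H}

\begin{PROP}\label{PROP_H}
For every $\delta>0$ there is $C_\delta$, independent of $M$, such that $\cH\le\delta(\cH+\cK)+C_\delta$.
\end{PROP}

\begin{proof}
Let $G,s,y,r,j,h$ be as in the definition of $\cH$, and write $U=U^G$. The quotient defining $\cH$ is at most $2r^{-d-a}$, so it suffices to treat small $r$. We let the perturbation diffuse up to the larger scale
\[
R=r^{1-\kappa},\qquad \kappa=\frac{b-a}{2(d+b)} .
\]

\smallskip
\emph{Reduction to the proxy.} We use Lemma \ref{STEP} with $G'=G$, $\rho=\ell=R$ and $L=\log(1/R)$. Then $f=0$, $|h|_R\le1$, $[h]_R\le R^{-e_n}$ and $\ell'=(L+2)R$. So the assumptions of the lemma hold for small $r$, and
\begin{equation}\label{RED}
|U(s,y+h)-U(s,y)|\le|\mathcal I|+C\cK L^dR^{d+b},
\end{equation}
where $w_t=S(t-s)h$ and
\[
\mathcal I=\E\big[U(s_R,Y_{s_R}+\chi w_{s_R})-U(s_R,Y_{s_R})\big].
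\]
If $s_R=T$, then $U(s_R,\cdot)=\Phi$ and $|\mathcal I|\le C\|h\|_{L^1}\le Cr^{d+a_j}$. Assume from now on that $s_R=s+R^2$.

Put $\mu=(r/R)^{d+\alpha_j}$ and $\psi=\mu^{-1}\chi w_{s_R}$. The function $\psi$ is supported in $B_{\ell'}$, and $\psi_i=0$ for $i<j$. For $i\ge j$, estimate \eqref{KER} gives
\[
\|\partial^\vartheta\psi_i\|_\infty\le C_\vartheta\,\mu^{-1}R^{2(i-j)-d-|\vartheta|}r^{d+\alpha_j}=C_\vartheta R^{\alpha_i-|\vartheta|}.
\]
We have $\mathcal I=\Psi(\mu)-\Psi(0)$, where $\Psi(\lambda)=\E\,U(s_R,Y_{s_R}+\lambda\psi)$.

\smallskip
\emph{Gaussian integration by parts.} We may assume $\psi\ne0$. Let $v,\varphi$ be given by Lemma \ref{STEER} for $\psi$ and the ball $B_{\ell'}$, translated to the time interval $[s,s_R]$. Set
\[
\mathfrak n=\|\varphi\|_{L^2([s,s_R],H^\sigma)},\qquad \xi=\frac1{\mathfrak n}\int_s^{s_R}\langle\varphi_t,dW_t\rangle_{H^\sigma}.
\]
Then $0<\mathfrak n\le CL^d$, the variable $\xi$ is standard Gaussian, and $\E[\xi Z_{s,t}]=v_t/\mathfrak n$. Hence the Gaussian process $Z^\perp_t=Z_{s,t}-\xi v_t/\mathfrak n$, $t\in[s,s_R]$, is independent of $\xi$.

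Let $Y^\perp=Y-\xi v/\mathfrak n$. The drift of $Y$ does not depend on the unknown on $B_{\ell'}$, and $v$ vanishes outside this ball. So $Y^\perp$ solves the same integral equation as $Y$, with $Z^\perp$ in place of $Z_{s,\cdot}$. It is therefore a function of $Z^\perp$, and is independent of $\xi$.

Write $\mathfrak u(\lambda)=U(s_R,Y^\perp_{s_R}+\lambda\psi)$, so that $\Psi(\lambda)=\E\,\mathfrak u(\lambda+\xi/\mathfrak n)$. Differentiating the density of $\xi$, and using $\E[\xi\,\mathfrak u(\lambda)]=0$, we get
\[
\Psi'(\lambda)=\mathfrak n\,\E\big[\xi\big(\mathfrak u(\lambda+\xi/\mathfrak n)-\mathfrak u(\lambda)\big)\big].
\]
By \eqref{SUM2},
\[
|\Psi'(\lambda)|\le C\cH(\ell')^dR^{a_j}\,\mathfrak n\,\E\big[|\xi|(1+|\xi|/\mathfrak n)\big]\le C\cH L^{2d}R^{d+a_j}.
\]
Multiplying by $\mu$ gives
\[
|\mathcal I|\le C\cH L^{2d}(r/R)^{\alpha_j-a_j}\,r^{d+a_j}.
\]

\smallskip
\emph{Conclusion.} The choice of $\kappa$ gives $R^{d+b}=r^{d+a+(b-a)/2}$. Since $a_j\le a$, we obtain from \eqref{RED}, in both cases,
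\[
\frac{|U(s,y+h)-U(s,y)|}{r^{d+a_j}}\le C\cH L^{2d}r^{\kappa(\alpha_j-a_j)}+C\cK L^dr^{(b-a)/2}+C .
\]
Both powers of $r$ are positive by \eqref{EXPO}, and $L\le\log(1/r)$. So the coefficients of $\cH$ and $\cK$ are at most $\delta$ when $r$ is small enough, uniformly in $M$.
\end{proof}

Choosing $\delta$ small and using Proposition \ref{PROP_K} and Lemma \ref{FINITE}, we find that $\cH\le C$ for every $M$. We apply \eqref{SUM1} with a ball equal to the whole torus. This gives the a priori estimate
\begin{equation}\label{APRIORI}
|U^G(s,y+h)-U^G(s,y)|\le CR^b(1+[h]_R)
\end{equation}
for all $M$, all $G\in\cG_M$, $s\in[0,T]$, $y,h\in E$ and $R\in(0,1]$.

\section{Conclusion: Proofs of the Main Theorems}\label{FINAL}

Under \A{A}, let $F^\varepsilon$ be the convolution of $F$ in the variable $z$ with a smooth nonnegative mollifier of radius $\varepsilon$. Convolution preserves \eqref{SCALE}. By \A{S}, $F^\varepsilon$ is Lipschitz in $z$ and $\sup|F^\varepsilon-F|\to0$. Thus $F^\varepsilon\in\cG_M$ for some $M=M(\varepsilon)$. We write $U^\varepsilon=U^{F^\varepsilon}$.

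\subsection{Proof of Theorem \ref{MAIN}}
\emph{Existence.} Let $X^\varepsilon=X^{F^\varepsilon,0,y}$. The $F^\varepsilon$ have linear growth uniformly in $\varepsilon\le1$. Gr\"onwall's lemma then bounds $X^\varepsilon$ and $F^\varepsilon(\cdot,X^\varepsilon)$ by $C(1+\|y\|_\infty+\sup_t\|Z_{0,t}\|_\infty)$. The Duhamel integral maps bounded sets of bounded functions to equicontinuous sets on $[0,T]\times\T^d$. Hence the laws of $(X^\varepsilon,Z_{0,\cdot},W)$ are tight, with $W$ viewed in a negative Sobolev space.

Any limit point satisfies \eqref{MILD}, because $F^\varepsilon\to F$ uniformly and $F$ is uniformly continuous in $z$. The independence of the increments of $W$ from the joint past passes to the limit. This gives a weak solution.

\smallskip
\emph{Uniqueness.} We use a telescoping argument of the kind introduced for path-by-path uniqueness by Davie and Shaposhnikov \cite{Da,Sh}, applied here to $U^\varepsilon$.

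Let $X$ be any weak solution, with filtration $(\mathcal F_t)$. Fix $s<T$ and a partition $t_m=s+mR^2$ of $[s,T]$, with $R\le R_0$. Let $X^m$ be the solution with drift $F^\varepsilon$ started from $X_{t_m}$ at time $t_m$ and driven by the same $W$. Then
\[
\E\big[U^\varepsilon(t_{m+1},X^m_{t_{m+1}})\,\big|\,\mathcal F_{t_m}\big]=U^\varepsilon(t_m,X_{t_m}).
\]
The noise cancels in $X-X^m$. So Lemma \ref{COMPARE} applies on $[t_m,t_{m+1}]$ with $G=F^\varepsilon$ and
\[
\zeta_t=\int_{t_m}^tS(t-\tau)(F-F^\varepsilon)(\tau,X_\tau)\,d\tau .
\]
For $\varepsilon$ smaller than some deterministic $\varepsilon(R)$ we have $[\zeta]_R\le1$, and hence $[X-X^m]_R\le C$. By \eqref{APRIORI},
\[
|U^\varepsilon(t_{m+1},X_{t_{m+1}})-U^\varepsilon(t_{m+1},X^m_{t_{m+1}})|\le CR^b .
\]
There are at most $TR^{-2}$ steps. Summing over them gives
\[
\big|\E[\Phi(X_T)\,|\,\mathcal F_s]-U^\varepsilon(s,X_s)\big|\le CR^{b-2}\qquad\text{for }\varepsilon\le\varepsilon(R).
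\]
Since $b>2$, it follows that
\begin{equation}\label{IDENT}
\E[\Phi(X_T)\,|\,\mathcal F_s]=\lim_{\varepsilon\to0}U^\varepsilon(s,X_s)\qquad\text{in }L^\infty(\P).
\end{equation}

The functions $U^\varepsilon$ do not depend on the solution $X$. The horizon $T$ may be replaced by any earlier time. Moreover, the admissible $\Phi$ determine measures on $E$: up to constant factors, they include $\cos\langle\cdot,\phi\rangle$ and $\sin\langle\cdot,\phi\rangle$ for every smooth $\phi$. So \eqref{IDENT} gives the Markov property. By induction on the number of times, it also determines the finite dimensional distributions of $X$.

\smallskip
\emph{Measurable drift in the first equation.} If $d=1$ and $\alpha\le1/2$, then $\sigma\le0$ and $L^\infty$ embeds in $H^\sigma$. By Girsanov's theorem, a bounded Borel drift can then be added to or removed from the first equation through an equivalent change of measure. This gives existence.

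After removal of that drift, the new Wiener process is a measurable function of $X$, as one sees from the weak form of the first equation. The joint law of the pair is therefore unique, and the Girsanov density is a function of the pair. This gives uniqueness in law. \qed

\subsection{Proof of Theorem \ref{SHARP}}
We adapt the Peano type examples of \cite{C,CM}. Put
\[
\phi(z)=\operatorname{sgn}(z)(|z|\wedge1)^\beta,\qquad m=j-i+1,\qquad q=\frac m{1-\beta}.
\]
Since $\alpha_j-2m=\alpha_{i-1}$, the assumption on $\beta$ says exactly that $2q<\alpha_j$.

Write $Z^j_t$ for the $j$th component of $Z_{0,t}$, and define
\[
(\mathcal T\psi)_t=\int_0^tS_{ji}(t-\tau)\,\phi(Z^j_\tau+\psi_\tau)\,d\tau .
\]
By \eqref{FORMULA}, the kernel $S_{ji}(t,\cdot)$ is nonnegative and has mass $t^{m-1}/(m-1)!$. Hence $\mathcal T$ is order preserving, and $|\mathcal T\psi|\le\psi^0:=t^m/m!$. The iterates $\mathcal T^l\psi^0$ thus decrease to a fixed point $\psi$, which is adapted and continuous.

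Let $X_t$ be the sum of $Z_{0,t}$ and of the Duhamel integral of the forcing $\phi(Z^j+\psi)$ placed in the $i$th equation. The $j$th component of $X$ is $Z^j+\psi$, so $X$ solves \eqref{MILD}.

Let $c_0\in(0,1]$. By Lemma \ref{NOISE} and $2q<\alpha_j$, there is almost surely $t_0\in(0,1\wedge T]$ such that $\|Z^j_t\|_\infty\le c_0t^q/2$ on $[0,t_0]$. On this interval,
\[
\mathcal T(c_0t^q)\ge\int_0^t\frac{(t-\tau)^{m-1}}{(m-1)!}\Big(\frac{c_0\tau^q}2\Big)^\beta d\tau=c'c_0^\beta\,t^q,
\]
where $c'>0$ depends only on $m$ and $\beta$. Choose $c_0$ with $c'c_0^\beta\ge c_0$. Then $\psi^0\ge\mathcal T(c_0t^q)\ge c_0t^q$ on $[0,t_0]$, and by induction all the iterates satisfy the same lower bound there.

So, almost surely, the $j$th component of $X_t$ is positive on $\T^d$ for all small $t>0$. Since $\phi$ is odd, $(-X,-W)$ is also a weak solution from $0$. Its $j$th component is negative for small $t>0$. The two laws are therefore singular. \qed

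\subsection{Proof of Theorem \ref{PATH}}
We combine Theorem \ref{MAIN} with the classical construction of extremal solutions by comparison; see \cite{GP} for the use of comparison in the scalar case.

Fix a path of $Z_{0,\cdot}$. Let $G$ be cooperative and $M$-Lipschitz, and let $X$ solve \eqref{MILD} with drift $G$. Let $X'$ solve \eqref{MILD} with a drift $G'\le G$, componentwise, and set $V=X'-X$. We claim that $V\le0$. Indeed, cooperativity gives
\[
G'_i(t,X'_t)-G_i(t,X_t)+M(V_t)_i\le2M\sum_l(V_t)_l^+ .
\]
Write the equation for $V$ with the semigroup $e^{-Mt}S(t)$, whose kernels are nonnegative. Gr\"onwall's lemma, applied to $\sum_l\|(V_t)_l^+\|_\infty$, proves the claim.

Choose $\varepsilon_m$ such that $\sup|F^{\varepsilon_m}-F|\le4^{-m}$, and set $F_i^{m,\pm}=F_i^{\varepsilon_m}\pm2\cdot4^{-m}$. These drifts are Lipschitz and cooperative. Moreover $F^{m,+}\downarrow F$ and $F^{m,-}\uparrow F$ uniformly. By the claim, the corresponding solutions $X^{m,\pm}$ are monotone in $m$, and every continuous solution of \eqref{MILD} lies between $X^{m,-}$ and $X^{m,+}$.

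As in the existence proof, the $X^{m,\pm}$ are bounded and equicontinuous. They thus converge uniformly to solutions $X^-\le X^+$ of \eqref{MILD}, which are adapted to the filtration of $W$. By Theorem \ref{MAIN}, $X^-$ and $X^+$ have the same law. Being ordered and continuous, they coincide almost surely. \qed

\appendix
\section{Proofs of the Lemmas on the Linear System}\label{APP}

\subsection{Proof of Lemma \ref{KERNEL}}
Let $p(t,x)$ be the kernel of $e^{t\Delta}$ on $\T^d$. Then $S_{ii}(t,x)=p(\nu_it,x)$. For $i>j$, Duhamel's formula gives
\begin{equation}\label{FORMULA}
S_{ij}(t,x)=A_i\cdots A_{j+1}\int p(\nu_jt_j+\dots+\nu_it_i,x)\,dt_{j+1}\cdots dt_i .
\end{equation}
The integral is over $t_{j+1},\dots,t_i\ge0$ such that $t_j:=t-t_{j+1}-\dots-t_i\ge0$. This simplex has volume $t^{i-j}/(i-j)!$, and on it the time argument of $p$ is comparable to $t$. So \eqref{KER} follows from the usual heat kernel bounds.

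The two norm estimates follow from \eqref{KER}, since $\alpha_i=\alpha_j+2(i-j)$ and $e_i\le e_j+2(i-j)$ for $j\le i$. For \eqref{TAIL}, integrate \eqref{KER} over $\{|x|\ge LR\}$ and use
\[
(1+Rt^{-1/2})e^{-cL^2R^2/t}\le Ce^{-cL^2/2},\qquad t\le R^2,\ L\ge1 . \qed
\]

\subsection{Proof of Lemma \ref{NOISE}}
Write $Z^i_t$ for the components of $Z_{s,t}$. The Fourier modes of $Z^1$ are Ornstein--Uhlenbeck processes, the zero mode being a Brownian motion. Let $t,t'\in I(s,1)$ and $\varrho^2=|t-t'|+|x-x'|^2$. Since $2\sigma+2=2\alpha+d$,
\[
\E|Z^1_t(x)-Z^1_{t'}(x')|^2\le C\sum_{\mathbf m\in\mathbb Z^d}(1+|\mathbf m|)^{-2\alpha-d}\min\big(1,(1+|\mathbf m|)^2\varrho^2\big)\le C\varrho^{2\alpha}.
\]
We may assume $\varepsilon<\alpha$. The field $Z^1$ is Gaussian and $Z^1_s=0$. Kolmogorov's criterion therefore gives
\[
\|Z^1_t\|_\infty\le\Xi\,(t-s)^{(\alpha-\varepsilon)/2}\qquad\text{on }I(s,1),
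\]
where all moments of $\Xi$ are finite, uniformly in $s$. For $i\ge2$ we have $\|Z^i_t\|_\infty\le C\int_s^t\|Z_\tau^{i-1}\|_\infty\,d\tau$. By induction on $i$, we get $N_{s,R}\le C\,\Xi\,R^{-\varepsilon}$. \qed

\subsection{Proof of Lemma \ref{STEER}}
Say that a smooth function has \emph{order} $\lambda$ if each derivative $\partial_t^m\partial_x^\vartheta$ of it is bounded by $C_{m,\vartheta}R^{\lambda-2m-|\vartheta|}$. Since $\alpha_{i-1}=\alpha_i-2$ for $i\ge2$, the function $(\cL^m\psi)_i$ has order $\alpha_i-2m$.

Let $\eta$ be smooth on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Set
\[
\bar v_t=\eta(t/R^2)\sum_{m=0}^n\frac{(t-R^2)^m}{m!}\cL^m\psi,\qquad \bar r=(\partial_t-\cL)\bar v .
\]
Then $\bar v_i$ has order $\alpha_i$ and $\bar r_i$ has order $\alpha_i-2$. Near $t=R^2$ we have $\bar r=-(t-R^2)^n\cL^{n+1}\psi/n!$.

By \A{H}, each $A_i$ has a right inverse $A_i^+$. Define $q_n=0$ and, for $i=n,\dots,2$,
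\[
q_{i-1}=A_i^+\big(\bar r_i+(\partial_t-\nu_i\Delta)q_i\big).
\]
By descending induction, $q_i$ has order $\alpha_i$, vanishes near $t=0$, and is divisible by $(t-R^2)^{i+1}$ near $t=R^2$. Thus $v=\bar v+q$ satisfies $v_0=0$ and $v_{R^2}=\psi$. By construction, the components $2,\dots,n$ of $(\partial_t-\cL)v$ vanish. Its first component $\varphi$ has order $\alpha-2$. Only differential operators were applied to $\psi$, so $v$ and $\varphi$ are supported in $B_\ell$.

Integration by parts gives, for every integer $l\ge0$,
\[
|\hat\varphi_t(\mathbf m)|\le C_l\,\ell^dR^{\alpha-2}(1+R|\mathbf m|)^{-l}.
\]
Since $2\sigma+d=2\alpha+2d-2>0$, we conclude that
\[
\int_0^{R^2}\|\varphi_t\|_{H^\sigma}^2\,dt\le CR^2\ell^{2d}R^{2\alpha-4}R^{-2\sigma-d}=C(\ell/R)^{2d}. \qed
\]

\end{document}
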